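# Quantum Integrated High-Performance Computing: Tight Bounds for Online Co-Scheduling of Classical Nodes and Shared QPUs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hybrid job in a Quantum Integrated High-Performance Computing (QHPC) system alternates between classical nodes and a quantum processing unit (QPU). During a quantum phase, it can keep its nodes idle, or release them and later pay a setup time $s$. The architecture of Raj et al. makes this choice with a threshold derived for a single job of known timing. We show that the threshold can fail badly under contention, and we replace it with co-schedulers that know no phase lengths or iteration counts in advance. Let OPT be the optimal offline makespan. For jobs that are narrow relative to the machine, the best deterministic asymptotic competitive ratio tends to 4 as the machine grows, whatever the number $K$ of QPU pools. For jobs of arbitrary width and $\mathrm{OPT}\ge s$, the best deterministic worst-case makespan is $\Theta(\mathrm{OPT}+\sqrt{s\,\mathrm{OPT}\log K})$. We give explicit schedulers and matching lower bounds for both results.

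**Keywords:** Quantum Computing; High-Performance Computing; Co-Scheduling; Competitive Analysis; Admission Control

## 1. Introduction

Each new accelerator has changed what an HPC scheduler must decide. QPUs are far scarcer than the nodes that drive them, and variational algorithms call them repeatedly until a convergence test succeeds. A queue at one QPU can therefore idle much of a supercomputer, including nodes that could be feeding other QPUs.

Raj et al. [1] identify co-scheduling as the central scheduling problem of their layered QHPC architecture. They analyze one job whose quantum phases have a known length $t_q$. The job runs in *interleaved mode*, releasing its nodes, when $t_q>s$, and in *simultaneous mode* otherwise. Other studies demonstrate the benefits of QPU sharing and node release experimentally [2, 3, 4]. We know of no earlier worst-case guarantee for a whole workload that accounts for both QPU contention and the cost of release.

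This paper supplies such guarantees, with matching lower bounds for deterministic schedulers. Write $T$ for the makespan, $m$ for the number of nodes and $K$ for the number of QPU pools.

1. **The optimal constant is 4.** With one pool and single-node jobs, we obtain $T\le4\,\mathrm{OPT}$ (Theorem 1). With $K$ pools and jobs of at most $\varepsilon m/K$ nodes, we obtain $T\le(4+30\varepsilon)\mathrm{OPT}+2s\ln K/\varepsilon^2$ (Theorem 2). No constant below 4 is possible on large machines (Theorem 4).
2. **The cost of multiple pools is $\Theta(\sqrt{s\,\mathrm{OPT}\log K})$.** For arbitrary jobs and $\mathrm{OPT}\ge s$, a parameter-free scheduler achieves $T=O(\mathrm{OPT}+\sqrt{s\,\mathrm{OPT}\log K})$ (Theorem 3). This is optimal at every scale of OPT, even if phase lengths are announced when the phases begin (Theorem 5).

The work is analytical and reports no experiments. We define the model (§2), examine per-job mode selection (§3), present the schedulers (§4) and prove the lower bounds (§5). We then review existing approaches (§6), discuss applications (§7) and open challenges (§8), and conclude (§9).

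## 2. Background

In this section, we extend the single-job model of [1] to a shared system.

### 2.1 Platform and Workloads

The platform has $m$ identical nodes and $K$ pools. Pool $p$ contains $k_p$ interchangeable QPUs. Job $j$ is submitted at time $r_j\ge0$ with a *width* $w_j\in\{1,\dots,m\}$ and a pool. Taking $k_p=1$ binds jobs to individual devices, like the device tokens of [1].

A job is a finite alternating sequence of classical and quantum phases, beginning and ending with a classical one.

- A classical phase runs on $w_j$ nodes.
- A quantum phase executes one circuit on a QPU of the job's pool, followed by a network delay that uses no resource. Its *nominal length* is the circuit length plus the delay, excluding queueing.

Classical phases and circuits cannot be preempted. Lengths may vary between iterations. A step of length zero still needs its resources for an instant. A job *progresses* while it runs a classical phase, executes a circuit or undergoes a delay.

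A job holds its nodes from *admission* until it finishes or *releases* them. It may release at any moment of a quantum phase. If it still holds them when the phase ends, it continues immediately. Otherwise it waits for readmission and then spends a setup time $s>0$ on its new nodes. Any initial launch cost is part of the first phase.

For an isolated job with $N$ equal iterations of classical length $t_c$ and quantum length $t_q$, never releasing takes $N(t_c+t_q)$ and always releasing takes $N(t_c+t_q+s)$, as in [1]. Here $s$ covers context setup, while queue re-entry time is determined by the schedule.

An *online* scheduler learns a job's width and pool at submission, and afterwards observes only its execution. OPT is the smallest makespan achievable with full advance knowledge.

### 2.2 Three Bounds on the Optimum

Let $c_j$ be the total classical length of job $j$, and let $L_j$ be $c_j$ plus its total nominal quantum length. Let $\mu_j=\sum\min(\lambda,s)$, summed over the nominal lengths $\lambda$ of its quantum phases. Define

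$$
L=\max_j(r_j+L_j),\qquad
Q=\max_p\frac{\text{total circuit length in pool }p}{k_p},\qquad
A=\frac1m\sum_jw_j(c_j+\mu_j).
$$

A quantum phase either occupies the job's nodes for at least $\lambda$ or causes a setup. Hence every schedule uses at least $mA$ node-time, and

$$
\max(L,Q,A)\le\mathrm{OPT}.\tag{1}
$$

A pool is *saturated* when all its QPUs are executing circuits. In any schedule, each pool is saturated for total time at most $Q$.

## 3. Lessons from Per-Job Mode Selection

Two examples with unit-width jobs show what a co-scheduler needs beyond a threshold.

### 3.1 QPUs Must Be Shared

Take one QPU and $m$ jobs. Each has a classical phase of length $X$, a circuit of length $\delta\le s$ and a final phase of length zero. The threshold selects simultaneous mode. If this mode allocates the QPU exclusively, then $T\ge mX$, whereas $\mathrm{OPT}\le X+m\delta$. The ratio tends to $m$ as $\delta\to0$. This is the inefficiency that motivates the virtual QPUs of [2].

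### 3.2 Admission Must Be Controlled

Now allow sharing and *any* release rule, but make first admissions in submission order. Take $K\le m$ single-QPU pools with $n$ jobs each, submitted at time zero, pool after pool. Each job is a circuit of length $X/n$ between two classical phases of length zero. Giving each pool one node shows that $\mathrm{OPT}=X$.

Suppose that $\nu$ jobs release, so that $T\ge\nu s/m$. Before the next pool starts, at least $n-m-\nu$ jobs of the current pool must have finished. Thus $T\ge KX(n-m-\nu)/n$. If $\nu\ge KXm/s$, the first bound gives $T\ge KX$. Otherwise the second gives $T\ge(1-o(1))KX$ as $n\to\infty$. No choice of modes avoids this factor of $K$.

## 4. Co-Scheduler Architecture

In this section, we present three schedulers for the workflow and resource management layers of [1].

### 4.1 Design Philosophy: Clocks and Quotas

Every job that holds nodes has a *clock*, reset at each admission. A job in a quantum phase releases as soon as its clock reads $s$. Consequently, **at all times, a job's total setup time is at most its total clock time.** This is the break-even principle of competitive spinning [5].

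The schedulers differ in when clocks run and in how they limit the nodes held by each pool. Unreserved QPUs always serve waiting circuits immediately, in any order. In all three schedulers, some job is progressing or in setup whenever submitted work remains, so $T$ is finite.

### 4.2 One Pool: The Contention Clock

Call a pool *blocked* when it is unsaturated and one of its jobs is waiting for nodes. For $K=1$, admit any waiting job that fits. Run a job's clock only while it is in a quantum phase and the pool is blocked.

**Theorem 1.** *If $K=1$ and all widths are at most $w$, then*

$$
T\le L+Q+\frac{2m}{m-w+1}A.
$$

*In particular, $T\le4\,\mathrm{OPT}$ for unit widths.*

*Proof.* Let $B$ be the total blocked time and $H_j$ the total clock time of job $j$. No circuit is queued during blocked time. A clock therefore runs for at most $\min(\lambda,s)$ in a phase of nominal length $\lambda$, which gives $H_j\le\mu_j$.

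During blocked time, at least $m-w+1$ nodes are held. Every job holding them is in a classical phase, is in setup or has a running clock. Hence

$$
(m-w+1)B\le\sum_jw_j(c_j+2H_j)\le2mA.
$$

Let $j$ finish last. It progresses for time $L_j$, spends at most $H_j$ in setup, and waits for at most $Q$ while the pool is saturated. At any other time after submission, it waits for nodes while the pool is blocked. This lasts at most $B-H_j$, because its clock runs only at blocked times when it holds nodes. Therefore

$$
T\le r_j+L_j+H_j+Q+(B-H_j)\le L+Q+B.\qquad\blacksquare
$$

### 4.3 Many Pools: Weighted Partitioning

Fix $0<\varepsilon\le1/12$ and divide time into rounds of length $\Delta=s/\varepsilon$. Let $B_p$ be the blocked time of pool $p$ so far. At the start of each round, give pool $p$ the quota

$$
x_p=(1-\varepsilon)m\,\frac{(1+\varepsilon)^{B_p/\Delta}}{\Phi},
\qquad
\Phi=\sum_{p'}(1+\varepsilon)^{B_{p'}/\Delta}.
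$$

A job holding nodes is *new* if its latest admission was in the current round, and *old* otherwise. Admit a waiting job of pool $p$ whenever it fits and the new jobs of $p$ hold fewer than $x_p$ nodes. During a quantum phase, run a job's clock if the job is old or its pool is blocked.

**Theorem 2.** *If all widths are at most $w=\varepsilon m/K$, then*

$$
T\le(4+30\varepsilon)\,\mathrm{OPT}+\frac{2s\ln K}{\varepsilon^2}.
$$

*Proof.*

*Clock accounting.* Split the clock time of job $j$ into $H_j$, accumulated while its pool is blocked, and the remainder $H'_j$. As before, $H_j\le\mu_j$.

A holding period contributes to $H'_j$ only if it spans a round boundary, and it then contributes at most $s$. There are at most $T/\Delta$ boundaries, and at most $m$ nodes are held at each. Hence $H'_j\le\varepsilon T$ and $\sum_jw_jH'_j\le\varepsilon mT$.

The setup time of $j$ is at most $H_j+H'_j$. The last step of Theorem 1 now gives

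$$
T\le L+Q+B_p+\varepsilon T,\tag{2}
$$

where $p$ is the pool of the last job and $B_p$ is its final blocked time.

*Charged nodes.* Call a node *charged* if it is held by an old job or by a job of a blocked pool. Such a job is in a classical phase, is in setup or has a running clock. The total charged node-time $C$ therefore satisfies

$$
C\le\sum_jw_j(c_j+2H_j+2H'_j)\le2m(A+\varepsilon T).\tag{3}
$$

We claim that at least $\sum_{p\text{ blocked}}x_p$ nodes are charged at every time. This is immediate if the new jobs of each blocked pool hold at least its quota. Otherwise, a job of a blocked pool is waiting only because it does not fit, so more than $m-w$ nodes are held. Held nodes that are not charged belong to new jobs of at most $K-1$ unblocked pools, and those of pool $p$ hold fewer than $x_p+w$. The number of charged nodes thus exceeds

$$
m-Kw-\sum_{p\text{ unblocked}}x_p=\sum_{p\text{ blocked}}x_p.
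$$

*Growth of the weights.* We use the potential argument of Hedge [6]. Suppose that pool $p$ is blocked for time $b_p\le\Delta$ in a round. Since $(1+\varepsilon)^{b_p/\Delta}\le1+\varepsilon b_p/\Delta$, the round increases $\ln\Phi$ by at most

$$
\frac{\varepsilon\sum_px_pb_p}{(1-\varepsilon)m\Delta}.
$$

Initially $\Phi=K$. Summing over rounds and applying the claim gives, for every $p$,

$$
\frac{B_p}{\Delta}\ln(1+\varepsilon)\le\ln K+\frac{\varepsilon C}{(1-\varepsilon)m\Delta}.
$$

Now use (3), together with $\varepsilon/\ln(1+\varepsilon)\le1+\varepsilon/2$ and $(1+\varepsilon/2)/(1-\varepsilon)\le1+2\varepsilon$. This yields

$$
B_p\le2(1+2\varepsilon)(A+\varepsilon T)+(1+\varepsilon/2)\,s\ln K/\varepsilon^2.
$$

By (1) and (2),

$$
(1-4\varepsilon)T\le(4+4\varepsilon)\mathrm{OPT}+(1+\varepsilon/2)\,s\ln K/\varepsilon^2.
$$

The theorem follows because $1-4\varepsilon\ge2/3$. $\blacksquare$

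### 4.4 Arbitrary Widths: Slow Start with Reservations

The third scheduler removes the width restriction and has the optimal dependence on $s$ and $K$. Each pool earns quota by making progress and loses quota by queueing. We omit the pool index.

Split the $h$ nodes held by a pool's jobs as $h=v+e+z+z^\circ$. Here $v$ counts the nodes of progressing jobs and $e$ those of jobs in setup. Nodes of jobs with queued circuits count in $z^\circ$ if the pool has a reservation, defined below, and in $z$ otherwise.

- *Admission.* Admit a waiting job as soon as it fits, its pool is unsaturated and $h\le x$, where $x$ is the pool's quota.
- *Reservation.* If $w_j>x$ at admission, reserve an idle QPU for $j$ until $x$ reaches $w_j$ or $j$ gives up its nodes.
- *Clock.* Run a job's clock throughout its quantum phases, except while the job counts in $z^\circ$.
- *Quota.* Start from $x=m/K$ and follow

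$$
x'=\gamma v+\frac{e-2z}{8s},
\qquad
\gamma=\frac1s+\sqrt{\frac{\ln K}{s\,(s+V/m)}},\tag{4}
$$

where $V$ is the integral of $v$ so far, summed over all pools.

During a reservation, $h\ge w_j>x$, so the pool admits no other job. Each pool therefore has at most one reservation, and an idle QPU is available whenever one must be reserved.

**Theorem 3.** *Let $\Lambda=\max(\mathrm{OPT},s)$ and $R=\sqrt{s\Lambda\ln K}$. For arbitrary widths, pool sizes and submission times,*

$$
T\le150\Lambda+164R.
$$

We have not optimized the constants.

*Proof.* All time integrals are over $[0,T]$.

*Invariants.* We first show that

$$
x>0,\qquad z\le4x,\qquad z^\circ\le v+e.\tag{5}
$$

While $j$ has a reservation, the pool's other jobs hold fewer than $w_j$ nodes, and $j$ is never queued. This proves the last inequality.

The *checkpoints* of a pool are time zero, its admissions, and the moments when a reservation ends because $x$ reaches $w_j$. Just after a checkpoint $\tau$, its jobs without a reservation hold at most $2x(\tau)$ nodes. For an admission, this follows from the first two rules. At the end of a reservation, they hold fewer than $2w_j=2x(\tau)$.

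No job joins this set before the next checkpoint. Each member counts in $z$ for at most time $s$, since its clock runs at those times. By (4), the quota falls by at most $(2/(8s))\cdot s\cdot2x(\tau)=x(\tau)/2$. Hence $x\ge x(\tau)/2$ and $z\le2x(\tau)\le4x$. Induction over the finitely many checkpoints proves (5).

Since $z>0$ only while the pool is saturated, we also obtain

$$
\int\frac zx\le4Q\le4\Lambda.\tag{6}
$$

*Growth rate.* A job holding nodes runs its clock whenever it progresses in a quantum phase. Thus $V(T)\le mA\le m\Lambda$. The minimum rate $\gamma_*=\gamma(T)$ and the total growth therefore satisfy

$$
\frac1{\gamma_*}\le s,\qquad
\frac{\ln K}{\gamma_*}\le\sqrt2\,R,\qquad
\int\gamma\,dV\le\frac{m\Lambda}s+2m\sqrt{\frac{2\Lambda\ln K}{s}}\le\frac ms(\Lambda+3R).\tag{7}
$$

*Total node-time.* Let $D\ge0$ be the pool's node-time with running clocks minus its node-time in setup. Then $D'\le v+z-e$. The function $Y=x+D/(8s)$ satisfies $Y\ge x>0$, $Y(0)=x(0)$ and

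$$
Y'\le\gamma v+\frac{v-z}{8s}.\tag{8}
$$

Let $E,Z,Z^\circ$ be the integrals of $e,z,z^\circ$, summed over pools. Integrating (8) and summing gives

$$
\sum_pY_p(T)+\frac Z{8s}\le m+\frac ms(\Lambda+3R)+\frac{m\Lambda}{8s}
\le\frac ms\Big(\frac{17}8\Lambda+3R\Big).
$$

Consequently,

$$
Z\le m(17\Lambda+24R),\qquad x(T)/m\le3(\Lambda+R)/s.\tag{9}
$$

Also, $D\ge0$ gives $E\le V(T)+Z$, and (5) gives $Z^\circ\le V(T)+E$. The total node-time $V(T)+E+Z+Z^\circ$ is therefore at most $m(55\Lambda+72R)$.

Call an instant *crowded* if more than $m/2$ nodes are held. The total crowded time is at most $110\Lambda+144R$.

*Time lost to the quota.* Divide (4) by $x$ and integrate. Using (6),

$$
\gamma_*\int\frac vx\le\ln\frac{x(T)}{m/K}+\frac1{4s}\int\frac zx
\le\ln K+\frac{x(T)}m+\frac\Lambda s.
$$

By (7) and (9), $\int v/x\le4\Lambda+5R$.

To bound the setups, combine (4), (8) and $Y\ge x$:

$$
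\Big(\ln\frac Yx\Big)'\le\frac{\gamma v+v/(8s)}x-\frac{x'}x=\frac{v-e+2z}{8sx}.
$$

The function $\ln(Y/x)$ starts at zero and is never negative. Hence

$$
\int\frac ex\le\int\frac vx+2\int\frac zx\le12\Lambda+5R.
$$

Call a pool *throttled* when it is unsaturated and $h>x$. At such times $v+e>x$. Indeed, without a reservation no circuit is queued and $h=v+e$, while with a reservation $v+e\ge w_j>x$. Each pool is therefore throttled for at most $\int(v+e)/x\le16\Lambda+10R$.

*Makespan.* Call an instant *excused* for job $j$ if the job is not yet submitted, is progressing or is in setup, or if its pool is saturated or throttled. Its clock runs only during progress or saturation, so its setups total at most $2\Lambda$. Its excused time is at most

$$
\Lambda+2\Lambda+\Lambda+(16\Lambda+10R)=20\Lambda+10R.
$$

A queued circuit implies that the pool is saturated or throttled. At any unexcused instant before its completion, $j$ is therefore waiting for nodes and does not fit.

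Let $j_1$ be the last job of width at most $m/2$ to finish, at time $T_1$. Set $T_1=0$ if there is no such job. Let $j_2$ finish last overall.

Before $T_1$, every instant not excused for $j_1$ is crowded. After $T_1$, some nodes are held at every instant not excused for $j_2$. Their holder is wider than $m/2$, so that instant is also crowded. Therefore

$$
T\le2(20\Lambda+10R)+110\Lambda+144R=150\Lambda+164R.\qquad\blacksquare
$$

## 5. Limits of Online Co-Scheduling

In this section, we prove the matching lower bounds. All jobs have unit width and are submitted at time zero. We choose lengths while observing the scheduler, which defines a fixed workload because the scheduler is deterministic.

We use Graham's list-scheduling bound [7]: independent tasks of total length $W$ and maximum length $d$ finish on $m'$ nodes within $W/m'+d$.

### 5.1 The Constant Four Is Optimal

**Theorem 4.** *Suppose that some pool has $k$ QPUs and $u=\lfloor\sqrt{m/k}\rfloor\ge2$. Every deterministic online scheduler has workloads with arbitrarily large OPT on which*

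$$
T\ge4(1-1/u)(\mathrm{OPT}-5s).
$$

*Proof.* Submit $n+ku$ jobs to that pool and put $\delta=s/(2n)$. Each job begins with two classical phases of length zero, separated by a *probe*. The probe is a circuit of length zero followed by a delay $d_j$, chosen as follows.

- If the job does not release before $2s$ of the delay has elapsed, set $d_j=a_j=2s$.
- If it releases at time $y<2s$ into the delay, set $d_j=y+\delta$ and $a_j=y+s$. A release before the delay counts as $y=0$.

In both cases, the job uses at least $a_j\ge s$ node-time before completing its second classical phase. Moreover, $d_j\le3s$ and $\min(d_j,s)\le a_j/2+\delta$.

*Online cost.* The first $n$ jobs to complete their second classical phase end there. Call them *ordinary*, and define $X=\frac1{2m}\sum_{j\text{ ordinary}}a_j\ge ns/(2m)$. The last of them finishes no earlier than $2X$.

Each of the other $ku$ jobs continues with circuits of length at most $\delta$ and total length $X/u$. These circuits have no delays and are separated by classical phases of length zero. Together they need QPU time $kX$, so the last one ends no earlier than $3X$.

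Give the job owning that last circuit a final classical phase of length $X$, and give the others final phases of length zero. Then $T\ge4X$. Also $\mathrm{OPT}\ge X$, which grows with $n$.

*Offline schedule.* Dedicate one node to each continuing job. At time zero, run their probes and those of all ordinary jobs with $d_j>s$, releasing the latter immediately. All these probes return by time $3s$.

From then on, each QPU serves $u$ continuing jobs consecutively. The job with the long final phase goes first. All continuing jobs finish by $3s+X+X/u\le3s+X/(1-1/u)$.

There remain $m-ku\ge m(1-1/u)\ge2$ nodes. From time $3s$, list-schedule the ordinary jobs on them. A job with $d_j>s$ needs only its setup. Any other job keeps its node and waits at most $\delta$ to run its probe between two circuits.

Each ordinary job thus takes at most $\min(d_j,s)+\delta$, and together they take at most $mX+2n\delta=mX+s$. They finish by

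$$
3s+\frac{mX+s}{m(1-1/u)}+s+\delta\le\frac X{1-1/u}+5s.
$$

This bounds OPT, and $T\ge4X$ completes the proof. $\blacksquare$

### 5.2 The Square-Root Term Is Necessary

**Theorem 5.** *Take $K\ge2$ single-QPU pools, $\ell=\lfloor\log_2K\rfloor$, $m\ge3K\sqrt\ell$ and any $X\ge s$. Every deterministic online scheduler has a workload without network delays on which*

$$
X\le\mathrm{OPT}\le5X,\qquad T\ge\sqrt{sX\ell}/48.
$$

*This holds even if the length of each phase is announced when it begins.*

*Proof.* By ignoring pools, assume $K=2^\ell$. Put $\rho=\sqrt{sX\ell}$. Include one job consisting of a classical phase of length $X$. If $\rho\le X$, this job suffices. Otherwise set

$$
\tau=\rho/\ell\le X,\qquad y=\Big\lfloor\frac{mX}{3K\rho}\Big\rfloor.
$$

Since $\rho/X\le\sqrt\ell$, we have $y\ge1$ and

$$
3yK\rho/X\le m\le6yK\rho/X.\tag{10}
$$

Give each pool $yK$ further jobs, each with one circuit between two classical phases. All lengths not assigned below are zero.

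*Levels.* The adversary runs levels $i=0,\dots,\ell-1$. Level $i$ starts at time $t_i$ with $K/2^i$ *live* pools, where $t_0=0$. A job first admitted in a live pool during level $i$ receives a first phase that ends at $t_i+\tau$.

When a pool has admitted $n_i=y2^i$ such jobs, it is *jammed*. These jobs receive circuits of length $s/n_i$, and the pool stops being live.

If half of the level's pools are jammed before $t_i+\tau$, the level ends at that moment and is *costly*. Otherwise it ends at $t_i+\tau$ and is *slow*. In that case, drop live pools until $K/2^{i+1}$ remain.

Simultaneous admissions are processed one at a time, and those at $t_i+\tau$ fall after level $i$. Every length is thus fixed by the time its phase begins.

*Online cost.* The pool that survives all levels admits fewer than $\sum_in_i<yK$ jobs during them, so it still has an unstarted job. If at least $\ell/2$ levels are slow, then $T\ge\ell\tau/2=\rho/2$.

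In a pool jammed at level $i$, the $n_i$ selected jobs begin their quantum phases together. The $r$th of their circuits to finish ends at least $rs/n_i$ later. Its job either holds a node for that long or pays a setup $s\ge rs/n_i$. The pool therefore consumes at least $n_is/2$ node-time.

A costly level jams $K/2^{i+1}$ pools and accounts for at least $yKs/4$ node-time. If at least $\ell/2$ levels are costly, (10) gives

$$
T\ge\frac{\ell yKs}{8m}\ge\frac{\ell sX}{48\rho}=\frac\rho{48}.
$$

*Offline schedule.* Use three consecutive stages and never release. First run the long job, taking time $X$.

Next list-schedule the jobs whose circuits have length zero. Each level assigns at most $yK\tau$ classical work, so the total is at most $yK\rho\le mX/3$. This stage takes at most $X/3+\tau$.

Finally run the remaining jobs of all jammed pools in parallel. In a pool jammed at level $i$, start the $r$th job so that its first phase ends at time $\tau+(r-1)X/n_i$ within the stage. Its circuit starts immediately, because $s\le X$.

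That job holds a node only within $[(r-1)X/n_i,\ \tau+rX/n_i]$. The pool therefore needs at most $n_i\tau/X+2$ nodes at once. At most $K/2^{i+1}$ pools are jammed at level $i$, so the total requirement is at most

$$
\frac{yK\rho}{2X}+2K\le\frac{3yK\rho}X\le m.
$$

This stage takes at most $X+\tau$. Altogether, $\mathrm{OPT}\le7X/3+2\tau\le5X$. $\blacksquare$

*Consequences.* For $\mathrm{OPT}\ge s$, Theorems 3 and 5 determine the best worst-case ratio as

$$
\Theta\Big(1+\sqrt{s\log K/\mathrm{OPT}}\Big).
$$

It reaches $\Theta(\sqrt{\log K})$ when OPT is comparable to $s$.

The additive term of Theorem 2 also has optimal order for fixed $\varepsilon$. Suppose that a scheduler guarantees $T\le c\,\mathrm{OPT}+b$. For large $K$, take $X=s\ell/(480c)^2\ge s$. Theorem 5 gives $10cX\le5cX+b$, so $b=\Omega(s\log K/c)$.

## 6. Existing Co-Scheduling Approaches

In this section, we review the closest systems and theoretical results.

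Cipollini et al. [2] evaluate QPU time-multiplexing, malleability and workflow decomposition on production clusters. They find that the preferred strategy depends on the balance between classical and quantum work. Sochat and Milroy [3] reduce idle time by gating classical workers until a remote quantum task is about to run. Christou et al. [4] compare dispatch policies in a simulator of tightly integrated systems. These studies provide mechanisms and measurements, which our worst-case analysis complements.

Jaffe [8] and He et al. [9] schedule task graphs on processors of several types. With $d$ types, they obtain ratio $d+1-1/P_{\max}$, where $P_{\max}$ is the largest number of processors of one type. This is about $K+2$ on our platform. Their graphs are more general than our chains, but their tasks use one processor and incur no reacquisition cost. Our bounds use the fact that a job stays in one pool. The last-job accounting in Theorem 1 and the successive bottlenecks in Theorem 4 follow this line of work, which begins with Graham [7].

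Karlin et al. [5] study whether a waiting process should spin or block. The optimal ratios for waiting cost are 2 deterministically and $e/(e-1)$ with randomization. We use the deterministic rule and its adversary. In our problem, the waits also depend on the scheduler's decisions about other jobs.

Agrawal et al. [10] adjust the processor requests of malleable jobs by multiplicative increase and decrease at fixed time quanta. Their scheme and TCP slow start [11] are precedents for (4). Perez-Salazar et al. [12] allocate a divisible cloud resource by multiplicative weights, observing only which queues are nonempty. That is the closest precedent for §4.3. Robert and Schabanel [13] prove makespan lower bounds for jobs with hidden sequential and parallel phases. Theorem 5 shares their idea of a geometrically shrinking set of survivors.

*Synthesis and comparison.* Table 1 summarizes the guarantees. The new ingredients here are a clock whose setups cancel against blocked time, a quota rule that accounts for outstanding setups, and lower bounds that isolate the cost of reacquisition.

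**Table 1.** Workload-level makespan guarantees.

| Approach | Multi-node phases | Setup cost | Guarantee | Matching lower bound |
|---|---|---|---|---|
| Threshold rule [1] | Yes | Yes | Ratio can approach $m$ or $K$ (§3) | – |
| Typed scheduling [8, 9] | No | No | Ratio about $K+2$ | For general task graphs |
| Theorems 1 and 2 | Narrow | Yes | Asymptotic ratio approaching 4 | Theorem 4 |
| Theorem 3 | Any width | Yes | $O(\mathrm{OPT}+\sqrt{s\,\mathrm{OPT}\log K})$ for $\mathrm{OPT}\ge s$ | Theorem 5 |

## 7. Applications

Variational chemistry and optimization workloads fit the model directly. Their shot counts and stopping times may vary, and the schedulers need no estimates of either. Remote access is represented by the network delay, provided that this delay does not depend on the schedule.

As an illustration, take $s=200$ ms as in [1], with $K=8$ and $\varepsilon=0.02$. If no job uses more than $1/400$ of the machine, Theorem 2 guarantees completion within $4.6\,\mathrm{OPT}$ plus 35 minutes, for any number of jobs. First-come admission can approach $8\,\mathrm{OPT}$ on arbitrarily long workloads, whichever modes it selects.

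## 8. Open Challenges

### 8.1 Randomization and Wide Jobs

*Can randomized schedulers beat these bounds, and what is the exact constant for unrestricted widths?* Both lower bounds use determinism. For wide jobs, Theorem 3 determines the order of the best guarantee but leaves its leading constant open.

### 8.2 Device Choice and Richer Workflows

*Can the guarantees extend to the choice of pool?* We take this choice as input, for example from the suitability score of [1], and compare with an optimum that uses the same assignment. Calibration drift, emulation fallback and asynchronous streaming within a job lie outside our model.

## 9. Conclusions and Future Directions

We have replaced the single-job mode threshold of the QHPC architecture with online co-schedulers for entire workloads. Their makespan guarantees have the optimal deterministic constant, 4, for narrow jobs on large machines, and the optimal order, $\mathrm{OPT}+\sqrt{s\,\mathrm{OPT}\log K}$, for arbitrary jobs when $\mathrm{OPT}\ge s$. Natural next steps are to implement the clocks and quotas in a production resource manager and to obtain comparable guarantees for response time.
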